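\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\ol}{\overline}

\title[Subspace Arrangements in Exterior Algebras]{Regularity of Subspace Arrangements in Exterior and Supersymmetric Algebras}
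\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over any field, a product of $t$ ideals generated by linear forms in an exterior algebra has a linear resolution, and that an intersection of $t$ such ideals is $t$-regular. These are the exterior analogues of theorems of Conca--Herzog and Derksen--Sidman. Gandini proved them in characteristic zero by a method that depends on complete reducibility. Our results hold more generally in the tensor product of a polynomial ring and an exterior algebra, and so they apply to the mod $p$ cohomology of elementary abelian $p$-groups.

The main tool is an exact inclusion-exclusion complex indexed by chains of subsets. We also show that any ideal built from linear ideals by sums, products, and intersections is filtered by product ideals of quotient arrangements. For the exterior algebra, we compute all Betti numbers of a product from the lattice points of a polymatroid. In particular, the dimension of $W_1\wedge\cdots\wedge W_t$ is the number of lattice points with positive coordinates in the independence polytope of the arrangement.
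\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be a graded algebra generated in degree one over a field $\kk$. The \textbf{regularity} of a graded $A$-module $M$ is
\[
\reg M=\sup\{n-i \mid \Tor_i^A(\kk,M)_n\neq 0\}.
\]
It bounds the degrees of the generators of $M$ and of all of their syzygies at once. A module generated in degree $t$ has a \textbf{linear resolution} if its regularity is at most $t$.

Regularity behaves badly under the usual operations on ideals. Ideals generated by linear forms, which we call \textbf{linear ideals}, are an exception. If $I_1,\ldots,I_t$ are linear ideals in a polynomial ring over any field, then the following hold.
\begin{itemize}
\item (Conca--Herzog \cite{CH}) The product $I_1\cdots I_t$ has a linear resolution.
\item (Derksen--Sidman \cite{DS1}) The intersection $I_1\cap\cdots\cap I_t$ has regularity at most $t$, as Sturmfels had conjectured.
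\end{itemize}
Derksen and Sidman later extended their bound to ideals that mix sums, products, and intersections \cite{DS2}.

Both statements make sense in an exterior algebra. The question for products was raised by Thieu \cite{Thieu}, who treated special cases. The commutative proofs use saturation, localization, and nonzerodivisors. These tools are not available in an exterior algebra, where all ideals have finite length and minimal resolutions are usually infinite. Gandini \cite{Gandini} got around this in characteristic zero. She regards the ideals as polynomial functors and carries the commutative results to the exterior algebra by the equivalence that transposes Young diagrams. That equivalence does not exist in positive characteristic, and to our knowledge both questions have remained open there.

In this paper we answer both questions over every field. We work in the \textbf{supersymmetric algebra}
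\[
A(V)=\Sym(V^0)\otimes\Lambda(V^1)
\]
of a finite-dimensional superspace $V=V^0\oplus V^1$. This is an exterior algebra when $V^0=0$ and a polynomial ring when $V^1=0$. Our argument starts with the exterior algebra and deduces the other cases from it. In particular, it does not use the commutative theorems.

\subsection{Products and Inclusion-Exclusion}

An \textbf{arrangement} $\cW=(W_1,\ldots,W_t)$ is a list of subspaces $W_i=W_i^0\oplus W_i^1$ of $V$. Repeats and zero subspaces are allowed. For $S\subseteq[t]=\{1,\ldots,t\}$, set
\[
I_i=W_iA(V),\qquad W_S=\sum_{i\in S}W_i,\qquad I_S=\sum_{i\in S}I_i,\qquad J_S=\prod_{i\in S}I_i .
\]
We write $J=J_{[t]}$. For a chain $\sigma=(S_1\subsetneq\cdots\subsetneq S_q)$ of nonempty subsets of $[t]$, put $|\sigma|=q$ and
\[
I_\sigma=I_{S_1}^{|S_1|}+\cdots+I_{S_q}^{|S_q|}.
\]
An arrangement usually cannot be put in coordinate position, but a flag always can. Each $I_\sigma$ is therefore a monomial ideal in some basis. Our first result resolves $J$ by these ideals.

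\begin{maintheorem}\label{main:product}
Let $\cW$ be an arrangement over any field, and let $A=A(V)$. The complex
\[
0\to J\to A\to\bigoplus_{|\sigma|=1}A/I_\sigma\to\bigoplus_{|\sigma|=2}A/I_\sigma\to\cdots\to\bigoplus_{|\sigma|=t}A/I_\sigma\to0
\]
is exact. In particular,
\[
I_1\cdots I_t=\bigcap_{\emptyset\ne S\subseteq[t]}I_S^{|S|}.
\]
Moreover, $\reg J\le t$, so $J$ has a linear resolution.
\end{maintheorem}

For polynomial rings, the displayed intersection is the primary decomposition of Conca and Herzog \cite{CH}.

To prove the exterior case, we quotient by a general vector of $W_t$. This breaks the complex into two pieces, and retractions of the poset of subsets identify each piece with the complex of a smaller arrangement. To add commuting variables, we adjoin an odd copy of $V^0$ and induct along the Koszul differential.

\subsection{Intersections}

A \textbf{formula of length $t$} is an expression built with $+$, $\cdot$, and $\cap$ from symbols $X_1,\ldots,X_t$, each of which occurs exactly once. Since subspaces may be repeated, every expression in linear ideals is of this form, with $t$ the total number of occurrences. We show that the value of a formula is assembled from products.

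\begin{maintheorem}\label{main:formula}
Let $\varphi$ be a formula of length $t$, and let $I=\varphi(I_1,\ldots,I_t)\subseteq A(V)$. Then $J\subseteq I$, and $I/J$ has a finite filtration whose quotients have the form
\[
\Big(J_{[t]\setminus S}\cdot A(V/W_S)\Big)(-d),\qquad \emptyset\neq S\subseteq[t],\quad d\le|S|-1.
\]
Consequently, $\reg(I/J)\le t-1$ and $\reg I\le t$. In particular, over any field,
\[
\reg(I_1\cap\cdots\cap I_t)\le t.
\]
\end{maintheorem}

As in \cite{DS2}, we compare $I$ with the ideals obtained by replacing some of the $I_j$ by the unit ideal. The filtration takes the place of the argument with general linear forms used there.

\subsection{Lattice Points and Betti Numbers}

In the exterior algebra our proof gives an explicit answer. Let
\[
D(\cW)=\Big\{a\in\ZZ_{>0}^t \;\Big|\; \sum_{i\in S}a_i\le\dim W_S\text{ for all }S\subseteq[t]\Big\}
\]
be the set of positive lattice points in the independence polytope of the polymatroid $S\mapsto\dim W_S$. Write $|a|=a_1+\cdots+a_t$.

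\begin{maintheorem}\label{main:betti}
Let $\cW$ be an arrangement in a purely odd space $V$ over any field, and let $A=\Lambda(V)$. Then
\[
\sum_{i\ge0}\dim\Tor_i^A(\kk,J)\,z^i=\sum_{a\in D(\cW)}(1-z)^{-|a|}
\]
and
\[
\sum_{n\ge 0}\dim J_n\,s^n=s^t\sum_{a\in D(\cW)}(1+s)^{\dim V-|a|}.
\]
In particular, $\dim(W_1\wedge\cdots\wedge W_t)=|D(\cW)|$.
\end{maintheorem}

The last formula refines Rado's theorem \cite{Rado}, which says that $W_1\wedge\cdots\wedge W_t\neq0$ exactly when $(1,\ldots,1)\in D(\cW)$.

For polynomial rings, Derksen \cite{Derksen} showed that the Betti numbers of $J$ depend only on the polymatroid. Conca and Tsakiris \cite{CT} computed them from the lattice points of its Dilworth truncation, using general bases of the $W_i$. Theorem \ref{main:betti} is the exterior counterpart of their formula, and our use of general vectors is close to theirs.

\subsection{Applications}

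Section \ref{sec:applications} gives three consequences for which the characteristic zero results do not suffice. We bound the degrees of generators for the ideal of mod $p$ cohomology classes that vanish on a family of subgroups of an elementary abelian $p$-group. We give a criterion, valid over any field, for a multivector to lie in the span of a family of sub-Grassmannians. Finally, we determine the torsion primes of the quotient of an integral exterior algebra by a product of linear ideals.

\section{Algebraic Notation and Background}

We abbreviate $S\cup\{j\}$ and $S\setminus\{j\}$ by $S+j$ and $S-j$. An empty sum of ideals is $0$. An empty product or intersection is the unit ideal.

\subsection{Supersymmetric Algebras}

We grade $A=A(V)$ by placing all of $V$ in degree one. In $\Lambda(V^1)$ every vector squares to zero, including in characteristic two. Subspaces of $V$ are always assumed to be sums of their even and odd parts. An element or ideal of $A$ is \textbf{homogeneous} if it is homogeneous in the even and odd variables separately. Homogeneous elements commute up to sign, so homogeneous ideals are two-sided and commute with each other. All ideals below are homogeneous, and all modules are graded left modules. The algebra $A$ is noetherian.

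Let $W\subseteq V$ be a subspace, and choose a complement $W'$. Multiplication gives a linear isomorphism $A(W')\otimes A(W)\cong A$, and $A/WA=A(V/W)$. Let $\pi_W:A\to A(W)$ be the algebra retraction that kills $W'$. An ideal $N$ is \textbf{defined over $W$} if it is generated by elements of $A(W)$. Equivalently, $N=A(W')\otimes(N\cap A(W))$. Such an ideal is also defined over every larger subspace.

\begin{lemma}\label{lem:defined}
Sums, products, and intersections of ideals defined over $W$ are defined over $W$. If $N$ is defined over $W$, then the following hold.
\begin{enumerate}
\item We have $\pi_W(N)\subseteq N$.
\item If $f\in A(W)\setminus N$ is homogeneous and $Wf\subseteq N$, then $\{u\in A\mid uf\in N\}=WA$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and (1) follow from the tensor decomposition. For (2), write $u=u'+u''$ with $u'\in A(W')$ and $u''\in WA$. Then $u''f\in N$. The tensor $u'\otimes f$ lies in $A(W')\otimes(N\cap A(W))$ only if $u'=0$.
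\end{proof}

\subsection{Regularity}

The field $\kk$ has a linear resolution over $A(W)$. It is the tensor product of the Koszul complex of $\Sym(W^0)$ and the Cartan complex of $\Lambda(W^1)$; see \cite{AHH} for the latter. Since $A$ is free over $A(W)$, we have $\Tor^A(\kk,A/WA)=\Tor^{A(W)}(\kk,\kk)$. Thus $A/WA$ has regularity zero. If $W$ is purely odd, the Cartan complex gives
\begin{equation}\label{eq:cartan}
\sum_{i\geq 0}\dim\Tor_i^A(\kk,A/WA)\,z^i=(1-z)^{-\dim W}.
\end{equation}
We use the convention $\reg 0=-\infty$.

\begin{lemma}\label{lem:reg}
\leavevmode
\begin{enumerate}
\item If $0\to M'\to M\to M''\to0$ is exact, then $\reg M\le\max(\reg M',\reg M'')$.
\item If $M$ has regularity at most $r$ over $A(V/W)$, then it has regularity at most $r$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the long exact sequence of $\Tor$. For (2), let $F_\bullet$ be the minimal free resolution of $M$ over $A(V/W)$. The module $F_q$ is generated in degrees at most $r+q$, so $\Tor_i^A(\kk,F_q)$ lies in degrees at most $r+q+i$. Now use the spectral sequence $\Tor^A_i(\kk,F_q)\Rightarrow\Tor^A_{i+q}(\kk,M)$.
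\end{proof}

\subsection{Complexes on Posets}

Let $\PP$ be a finite poset, let $N$ be a vector space, and let $(N_S)_{S\in\PP}$ be any family of subspaces of $N$. Define a complex $C(\PP,N_\bullet)$ by
\[
C^q=\bigoplus_{\sigma=(S_1<\cdots<S_q)}N/(N_{S_1}+\cdots+N_{S_q}),\qquad
(d\phi)_\sigma=\sum_{h}(-1)^{h-1}\phi_{\sigma\setminus S_h}.
\]
The empty chain gives $C^0=N$, and so $H^0=\bigcap_S N_S$.

A closure operator retracts a poset onto its image \cite{Bjorner}. We need the following version of this standard fact with coefficients.

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item If $\PP$ has a least element $S_0$ and $N_{S_0}=0$, then $C(\PP,N_\bullet)$ is exact.
\item Let $c:\PP\to\PP$ be order-preserving and idempotent, with $N_{c(S)}\subseteq N_S$ for all $S$. Suppose that $c(S)\ge S$ for all $S$, or that $c(S)\le S$ for all $S$. Then the restriction $C(\PP,N_\bullet)\to C(c(\PP),N_\bullet)$ is a quasi-isomorphism.
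\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the chains containing $S_0$ give a subcomplex. Adding $S_0$ is a bijection from the remaining chains to these, and it does not change the coefficient space. Hence the complex is the cone of an isomorphism.

For (2), we may assume by symmetry that $c(S)\ge S$ for all $S$. Let $S$ be maximal in $\PP\setminus c(\PP)$. Every $T>S$ satisfies $T=c(T)\ge c(S)$, so every element comparable with $S$ is comparable with $c(S)$. The kernel of restriction to $\PP\setminus\{S\}$ is the sum over the chains that contain $S$. Among these, adding $c(S)$ matches the chains without $c(S)$ to the chains with it. The coefficient space is unchanged because $N_{c(S)}\subseteq N_S$. As in (1), the kernel is exact. The map $c$ restricts to $\PP\setminus\{S\}$, and we finish by induction.
\end{proof}

\begin{definition}
Let $\PP_t$ be the poset of nonempty subsets of $[t]$. The \textbf{chain complex of the arrangement} $\cW$ is $C(\cW)=C(\PP_t,N_\bullet)$, where $N=A$ and $N_S=I_S^{|S|}$. We write
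\[
K=H^0(C(\cW))=\bigcap_{S\in \PP_t}I_S^{|S|}.
\]
\end{definition}

This is a complex of the kind that Klyachko uses to compute the cohomology of toric vector bundles \cite{Klyachko}. For related computations on the permutahedral variety, see \cite{Eur}. We will not need this interpretation.

Clearly $J\subseteq K$. Theorem \ref{main:product} therefore amounts to the three statements
\begin{equation}\label{eq:three}
H^q(C(\cW))=0\ \text{ for }q>0,\qquad K=J,\qquad \reg K\le t.
\end{equation}
These statements, and those of Theorem \ref{main:betti}, are unaffected by extending the field. In proving them we may assume that $\kk$ is infinite.

\section{Products in the Exterior Algebra}\label{sec:exterior}

In this section $V$ is purely odd, $A=\Lambda(V)$, and $\kk$ is infinite.

\subsection{Contracting a General Vector}

We first dispose of a degenerate case.

\begin{lemma}\label{lem:zero}
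If $t\geq 1$ and $W_t=0$, then $C(\cW)$ is exact and $K=J=0$.
\end{lemma}

\begin{proof}
Since $I_{S+t}=I_S$, Lemma \ref{lem:closure}(2) applies to $c(S)=S+t$. The image of $c$ has least element $\{t\}$, and $I_{\{t\}}=0$. Now apply Lemma \ref{lem:closure}(1).
\end{proof}

Suppose that $W_t\neq0$. Choose $x\in W_t$ outside of every $W_S$ that does not contain $W_t$. This is possible because $\kk$ is infinite. Taking $S=\emptyset$ shows that $x\neq0$. Put $\varepsilon(S)=1$ if $x\in W_S$, and $\varepsilon(S)=0$ otherwise. Then
\begin{equation}\label{eq:generic}
\varepsilon(S)=1\quad\Longleftrightarrow\quad W_{S+t}=W_S .
\end{equation}
Bars will denote images in $\ol V=V/\kk x$ or in $\ol A=\Lambda(\ol V)$. Consider the two arrangements
\[
\ol{\cW}=(\ol W_1,\ldots,\ol W_t)\qquad\text{and}\qquad\cW'=(\ol W_1,\ldots,\ol W_{t-1})
\]
in $\ol V$. The map $\ol u\mapsto u\wedge x$ gives an exact sequence of $A$-modules
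\begin{equation}\label{eq:basic}
0\to\ol A(-1)\to A\to\ol A\to0.
\end{equation}
Let $C'=C(\PP_t,N'_\bullet)$, where the ambient space is $\ol A$ and
\[
N'_S=\ol I_S^{\,|S|-\varepsilon(S)}.
\]
The zeroth power of an ideal is the unit ideal.

\begin{lemma}\label{lem:ses}
The sequence \eqref{eq:basic} induces an exact sequence of complexes
\[
0\to C'(-1)\to C(\cW)\to C(\ol\cW)\to0 .
\]
\end{lemma}

\begin{proof}
Fix a chain $\sigma$. The image of $I_\sigma$ in $\ol A$ is the corresponding ideal for $\ol\cW$. It remains to check that $u\wedge x\in I_\sigma$ if and only if $\ol u\in\sum_{S\in\sigma}N'_S$.

The subspaces $W_S$ with $S\in\sigma$ form a flag. Hence $V$ has a basis that contains $x$ and in which all of them are coordinate subspaces. The ideal $I_\sigma$ is spanned by the monomials that have at least $|S|$ factors in $W_S$ for some $S\in\sigma$. Let $u$ be a monomial not involving $x$. Then $u\wedge x$ has at least $|S|$ factors in $W_S$ exactly when $u$ has at least $|S|-\varepsilon(S)$ of them. This is the condition $\ol u\in N'_S$.
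\end{proof}

The next lemma is where we use the choice of $x$.

\begin{lemma}\label{lem:retract}
The complexes $C'$ and $C(\cW')$ have isomorphic cohomology, and their zeroth cohomology groups are the same ideal of $\ol A$.
\end{lemma}

\begin{proof}
Define a second family by $N''_S=\ol I_S^{\,|S-t|}$, and let $C''=C(\PP_t,N''_\bullet)$. Set
\[
c(S)=\begin{cases}S+t&\text{if }\varepsilon(S)=1,\\ S&\text{if }\varepsilon(S)=0.\end{cases}
\]
Since $\varepsilon$ is monotone, $c$ is order-preserving and idempotent. If $c(S)\neq S$, then $t\notin S$, and $\ol I_{S+t}=\ol I_S$ by \eqref{eq:generic}. In this case
\[
N'_{c(S)}=\ol I_S^{\,|S|}\subseteq\ol I_S^{\,|S|-1}=N'_S\qquad\text{and}\qquad N''_{c(S)}=N''_S .
\]
By Lemma \ref{lem:closure}(2), both $C'$ and $C''$ are quasi-isomorphic to their restrictions to $c(\PP_t)$. On $c(\PP_t)$ we have $\varepsilon(S)=1$ if and only if $t\in S$. So the two restrictions coincide.

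Next, $N''_{\{t\}}=\ol A$, so the chains that contain $\{t\}$ contribute nothing to $C''$. We may delete this element from the poset. On what remains, the map $S\mapsto S-t$ is order-preserving and idempotent with image $\PP_{t-1}$, and $N''_{S-t}\subseteq N''_S$. Lemma \ref{lem:closure}(2) shows that $C''$ is quasi-isomorphic to $C(\cW')$.

All of these restriction maps are the identity on $C^0=\ol A$, which proves the last assertion.
\end{proof}

The lattice points split in the same way.

\begin{lemma}\label{lem:points}
There is a bijection $D(\cW)\to D(\cW')\sqcup D(\ol\cW)$ that lowers $|a|$ by one.
\end{lemma}

\begin{proof}
Write $\rho(S)=\dim W_S$ and $a(S)=\sum_{i\in S}a_i$. By \eqref{eq:generic},
\[
\dim\ol W_S=\min\big(\rho(S),\,\rho(S+t)-1\big).
\]
A positive vector $a$ lies in $D(\cW)$ if and only if $a(S)\le\rho(S)$ and $a(S)+a_t\le\rho(S+t)$ for all $S\subseteq[t-1]$. For $a_t=1$, this says that $(a_1,\ldots,a_{t-1})\in D(\cW')$. For $a_t\ge2$, it says that $(a_1,\ldots,a_{t-1},a_t-1)\in D(\ol\cW)$.
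\end{proof}

\subsection{Exactness and Linear Quotients}

\begin{theorem}\label{thm:exterior}
Let $\cW$ be an arrangement in a purely odd space over an infinite field. Then $H^q(C(\cW))=0$ for $q>0$, and $K=J$. Moreover, $J$ has a filtration by ideals with one quotient for each $a\in D(\cW)$. This quotient is $(A/F_aA)(-t)$ for a subspace $F_a\subseteq V$ of dimension $|a|$.
\end{theorem}

\begin{proof}
If $t=0$, then $C(\cW)=A=J$, and $D(\cW)$ consists of the empty vector. If $t\geq1$ and $W_t=0$, then $D(\cW)$ is empty and Lemma \ref{lem:zero} applies. These cases include $V=0$. For the rest we induct on $\dim V$, with $t$ arbitrary.

The theorem holds for $\cW'$ and $\ol\cW$ by induction. By Lemmas \ref{lem:ses} and \ref{lem:retract}, the higher cohomology of $C(\cW)$ vanishes, and there is an exact sequence
\[
0\to\ol J_{[t-1]}(-1)\xrightarrow{\ \wedge x\ }K\to\ol J\to0 .
\]
The image of the first map lies in $J$ because $x\in W_t$. Also, $J$ surjects onto $\ol J$. Hence $K=J$.

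Concatenating the filtrations of the two outer terms gives a filtration of $J$. A quotient of $\ol A$ by a subspace of dimension $m$ is a quotient of $A$ by a subspace of dimension $m+1$. Lemma \ref{lem:points} now identifies the quotients.
\end{proof}

\begin{corollary}[Theorem \ref{main:betti}]\label{cor:betti}
The statements \eqref{eq:three} and the formulas of Theorem \ref{main:betti} hold in every exterior algebra.
\end{corollary}

\begin{proof}
Each quotient in Theorem \ref{thm:exterior} has $\Tor_i$ concentrated in degree $t+i$. All connecting maps in the long exact sequences of $\Tor$ therefore vanish. It follows that $\reg J\le t$, and that the Betti numbers of $J$ are the sums of those of the quotients. These are given by \eqref{eq:cartan}. The Hilbert series of $A/F_aA$ is $(1+s)^{\dim V-|a|}$.
\end{proof}

\section{First Examples}

\begin{example}
Suppose that every $W_i$ equals a purely odd space $V$ of dimension $n$. Then $J$ is the $t$th power of the maximal ideal. The set $D(\cW)$ consists of the positive vectors with $|a|\le n$. There are $\binom nt=\dim\Lambda^tV$ of these.
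\end{example}

\begin{example}\label{ex:sharp}
Let $W_i=\kk e_i$ for independent vectors $e_1,\ldots,e_t$. The product and the intersection are both generated by $e_1\cdots e_t$. So the bound $t$ in Theorems \ref{main:product} and \ref{main:formula} is attained.
\end{example}

\begin{example}
Let $W_1,W_2,W_3$ be pairwise complementary planes in a purely odd space of dimension $4$. Then $D(\cW)$ consists of $(1,1,1)$ and the three permutations of $(2,1,1)$. Thus $J$ is the cube of the maximal ideal, and
\[
\dim\Tor_i^A(\kk,J)=\binom{i+2}{2}+3\binom{i+3}{3}.
\]
The intersection $I=I_1\cap I_2\cap I_3$ contains no linear forms. In degree two, it is the kernel of the surjection $\Lambda^2V\to\bigoplus_i\Lambda^2(V/W_i)$. Hence $I/J\cong\kk(-2)^3$. The filtration of Theorem \ref{main:formula} has three quotients, each with $S=[3]$ and $d=2$. So the bound $\reg(I/J)\le t-1$ is attained as well.
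\end{example}

\section{Products in Supersymmetric Algebras}\label{sec:super}

The argument of Section \ref{sec:exterior} does not apply directly when $W_t$ has both an even and an odd part. A homogeneous vector lies in only one of them, so \eqref{eq:generic} can fail. We instead trade even variables for odd ones. The \textbf{even weight} of a homogeneous element is its degree in $V^0$. The ideals $J$ and $K$, the complex $C(\cW)$, and the groups $\Tor^A_i(\kk,K)$ are all graded by even weight.

\subsection{The Koszul Differential}

Let $U$ be an odd copy of $V^0$, and let $U_i\subseteq U$ be the copy of $W_i^0$. Define an arrangement $\cW^+$ in $V^+=V\oplus U$ by $W_i^+=W_i\oplus U_i$. We mark the objects attached to $\cW^+$ with a superscript $+$.

Let $\delta$ be the odd derivation of $A^+$ that kills $V$ and sends each vector of $U$ to the corresponding vector of $V^0$. Then $\delta^2=0$, and $\delta$ preserves degree. Since $\delta(W_i^+)\subseteq W_i^+$, it preserves $J^+$, $K^+$, and each $I^+_\sigma$.

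For an object $N$ attached to $\cW^+$, write $N^{(b,c)}$ for its part of degree $b$ in $V^0$ and degree $c$ in $U$. The parts with $c=0$ form the corresponding object for $\cW$. We call $N$ \textbf{$\delta$-exact} if
\begin{equation}\label{eq:delta}
0\to N^{(0,w)}\xrightarrow{\delta}N^{(1,w-1)}\xrightarrow{\delta}\cdots\xrightarrow{\delta}N^{(w,0)}\to0
\end{equation}
is exact for every $w>0$. Every term of \eqref{eq:delta} except the last has even weight less than $w$. This is what drives the inductions below.

\begin{lemma}\label{lem:koszul}
For every chain $\sigma$, including the empty one, $A^+/I_\sigma^+$ is $\delta$-exact.
\end{lemma}

\begin{proof}
Choose bases $(y_l)$ of $V^0$ and $(z_m)$ of $V^1$ in which each $W_S$ with $S\in\sigma$ is a coordinate subspace. Let $u_l\in U$ be the copy of $y_l$. Multigrade $A^+$ by the exponent of each $z_m$ and by the sum of the exponents of $y_l$ and $u_l$ for each $l$. The map $\delta$ preserves this multigrading. Whether a monomial lies in $I_\sigma^+$ depends only on its multidegree. So $A^+/I_\sigma^+$ is a direct sum of multigraded components of $(A^+,\delta)$.

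Each component is a tensor product of complexes. When $w>0$, one of the factors is the exact complex $\kk\,y_l^{e-1}u_l\to\kk\,y_l^{e}$ for some $l$ and some $e>0$.
\end{proof}

\subsection{Exactness of the Chain Complex}

\begin{proposition}\label{prop:acyclic}
For every arrangement $\cW$, we have $H^q(C(\cW))=0$ for $q>0$. Moreover, $K^+$ is $\delta$-exact.
\end{proposition}

\begin{proof}
We prove the vanishing in even weight $w$ by induction on $w$, for all arrangements at once. In even weight zero, $C(\cW)$ is the complex of the arrangement $(W_i^1)$ in $V^1$, and Corollary \ref{cor:betti} applies.

Let $w>0$, and put $C_c=C(\cW^+)^{(w-c,c)}$. Lemma \ref{lem:koszul} gives an exact sequence of complexes
\[
0\to C_w\to\cdots\to C_1\to C_0\to0,
\]
in which $C_0$ is the part of $C(\cW)$ of even weight $w$. By the inductive hypothesis applied to $\cW^+$, the complex $C_c$ has no higher cohomology when $c\ge1$.

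Let $Z_c$ be the image of $C_c$ in $C_{c-1}$, and put $Z_{w+1}=0$. For $1\le c\le w$ we have an exact sequence
\[
0\to Z_{c+1}\to C_c\to Z_c\to0 .
\]
Descending induction on $c$ shows that $Z_c$ has no higher cohomology. Since $Z_1=C_0$, the vanishing follows.

It also follows that each of these short exact sequences stays exact on $H^0$. Splicing them together gives the exactness of \eqref{eq:delta} for $N=K^+$.
\end{proof}

\subsection{The Linear Resolution}

\begin{theorem}[Theorem \ref{main:product}]\label{thm:product}
The statements \eqref{eq:three} hold for every arrangement.
\end{theorem}

\begin{proof}
The first statement is Proposition \ref{prop:acyclic}. We prove the other two in even weight $w$, again by induction on $w$ and for all arrangements at once. We compute $\Tor^A(\kk,K)$ from the normalized bar complex $B(\cW)$, whose terms are
\[
B_i(\cW)=(A_{>0})^{\otimes i}\otimes K .
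\]
Its differential is the alternating sum of the multiplications of adjacent factors. In even weight zero, $J$, $K$, and $B(\cW)$ are the corresponding objects for the arrangement $(W_i^1)$ in $V^1$. So the case $w=0$ is Corollary \ref{cor:betti}.

Let $w>0$. By Proposition \ref{prop:acyclic} and the inductive hypothesis,
\[
(K^+)^{(w,0)}=\delta\big((K^+)^{(w-1,1)}\big)=\delta\big((J^+)^{(w-1,1)}\big)\subseteq(J^+)^{(w,0)}.
\]
Thus $K=J$ in even weight $w$.

Extend $\delta$ to $B_i(\cW^+)$ by the Leibniz rule, with signs determined by parity. Since $\delta$ is a derivation, it commutes with the bar differential. The spaces $A^+_{>0}$ and $K^+$ are $\delta$-exact by Lemma \ref{lem:koszul} and Proposition \ref{prop:acyclic}. In other words, their $\delta$-homology lies in bidegree $(0,0)$. By the K\"unneth formula, the same is true of $B_i(\cW^+)$.

Fix a degree $n$, and let $E_c$ be the part of $B(\cW^+)^{(w-c,c)}$ of degree $n$. We obtain an exact sequence of chain complexes
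\[
0\to E_w\to\cdots\to E_1\to E_0\to0 .
\]
By the inductive hypothesis, $H_i(E_c)=0$ whenever $c\ge1$ and $i<n-t$. Let $Y_c$ be the image of $E_c$ in $E_{c-1}$, and put $Y_{w+1}=0$. The exact sequences
\[
H_i(E_c)\to H_i(Y_c)\to H_{i-1}(Y_{c+1})
\]
show, by descending induction on $c$, that $H_i(Y_c)=0$ for $i<n-t$. Finally, $Y_1=E_0$, and $H_i(E_0)$ is the part of $\Tor_i^A(\kk,K)_n$ of even weight $w$.
\end{proof}

\section{Sums, Products, and Intersections}\label{sec:formulas}

Fix an arrangement $\cW$ over any field, and let $A=A(V)$.

\subsection{Systems of Ideals}

\begin{definition}
A \textbf{system} is a family $M=(M_S)_{S\subseteq[t]}$ of ideals of $A$ such that
\begin{enumerate}
\item $M_S$ is defined over $W_S$ for every $S$, and
\item $I_jM_{S-j}\subseteq M_S\subseteq M_{S-j}$ whenever $j\in S$.
\end{enumerate}
We write $L\subseteq M$ if $L_S\subseteq M_S$ for all $S$.
\end{definition}

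Iterating (2) gives
\begin{equation}\label{eq:iterate}
J_{T\setminus S}M_S\subseteq M_T\subseteq M_S\qquad\text{for }S\subseteq T.
\end{equation}

\begin{lemma}\label{lem:formula}
Let $\varphi$ be a formula of length $t$. Let $M_S$ be the ideal obtained from $\varphi$ by substituting $I_j$ for $X_j$ when $j\in S$, and $A$ for $X_j$ when $j\notin S$. Then $M$ is a system with $M_\emptyset=A$ and $M_{[t]}=\varphi(I_1,\ldots,I_t)$.
\end{lemma}

\begin{proof}
Condition (1) follows from Lemma \ref{lem:defined}. For (2), suppose that $N$ and $N'$ are ideals with $I_jN'\subseteq N\subseteq N'$. These inclusions persist if we add a fixed ideal to both, multiply both by a fixed ideal, or intersect both with a fixed ideal. They hold for $N=I_j$ and $N'=A$, and the symbol $X_j$ occurs only once in $\varphi$.
\end{proof}

\begin{definition}
A system $L$ is \textbf{closed} if the following holds for every nonempty $T\subseteq[t]$. Each homogeneous $g\in A(W_T)$ of degree at least $|T|$ that lies in $L_{T-j}$ for all $j\in T$ also lies in $L_T$.
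\end{definition}

The zero system is closed. We will build an arbitrary system from it by adjoining one element at a time.

\subsection{Enlarging a Closed System}

\begin{proposition}\label{prop:step}
Let $L\subsetneq M$ be systems with $L$ closed. Then there are a closed system $L'$ with $L\subsetneq L'\subseteq M$, a subset $S\subseteq[t]$, and an integer $d\geq 0$ such that
\[
L'_T/L_T\cong\begin{cases}\big(J_{T\setminus S}\cdot A(V/W_S)\big)(-d)&\text{if }S\subseteq T,\\ 0&\text{otherwise.}\end{cases}
\]
Here $d=0$ if $S=\emptyset$, and $d\le|S|-1$ if $S\neq\emptyset$. If $L=0$, then $S=\emptyset$ and $L'_T=J_T$ for all $T$.
\end{proposition}

\begin{proof}
For $S\subseteq[t]$, let
\[
P_S=M_S\cap\bigcap_{j\in S}L_{S-j}.
\]
This ideal contains $L_S$ and is defined over $W_S$. If $S$ is minimal with $L_S\neq M_S$, then $P_S=M_S\ne L_S$. We may therefore choose $S$ \emph{maximal} with $P_S\ne L_S$. Pick a homogeneous element $f\in P_S\cap A(W_S)$ that is not in $L_S$, and let $d$ be its degree.

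If $S=\emptyset$, then $f$ is a nonzero scalar. Otherwise $d\le|S|-1$, because $L$ is closed. For $j\in S$ we have $I_jf\subseteq I_jL_{S-j}\subseteq L_S$. By Lemma \ref{lem:defined}(2),
\begin{equation}\label{eq:ann}
uf\in L_S\quad\Longleftrightarrow\quad u\in I_S .
\end{equation}
Define $L'_T=L_T+J_{T\setminus S}f$ for $T\supseteq S$, and $L'_T=L_T$ for all other $T$. If $L=0$, then $P_R=0$ for every nonempty $R$, so $S=\emptyset$ and $L'_T=J_T$.

\smallskip
\emph{Step 1: $L'$ is a system with $L\subsetneq L'\subseteq M$.} Each $L'_T$ is defined over $W_T$, and it lies in $M_T$ by \eqref{eq:iterate}. We have $f\in L'_S\setminus L_S$. The inclusion $I_jL'_{T-j}\subseteq L'_T$ is immediate. So is $L'_T\subseteq L'_{T-j}$, except when $j\in S\subseteq T$. In that case it follows from
\begin{equation}\label{eq:inside}
J_{T\setminus S}f\subseteq J_{T\setminus S}L_{S-j}\subseteq L_{T-j}.
\end{equation}

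\smallskip
\emph{Step 2: the quotients.} We claim that for $T\supseteq S$,
\begin{equation}\label{eq:claim}
(J_{T\setminus S}\cap I_S)f\subseteq L_T .
\end{equation}
For $T=S$ this is \eqref{eq:ann}. Let $T\supsetneq S$ and $u\in J_{T\setminus S}\cap I_S$. Then $uf\in M_T$. For $j\in T\setminus S$, we have $uf\in L_{T-j}$ by induction on $|T|$. For $j\in S$, we have $uf\in L_{T-j}$ by \eqref{eq:inside}. Thus $uf\in P_T$, and $P_T=L_T$ by the maximality of $S$. This proves the claim.

Since $L_T\subseteq L_S$, it follows from \eqref{eq:ann} and \eqref{eq:claim} that $u\mapsto uf$ induces an isomorphism
\[
\big(J_{T\setminus S}/(J_{T\setminus S}\cap I_S)\big)(-d)\cong L'_T/L_T .
\]
This is the stated description of the quotient. The same two facts give
\begin{equation}\label{eq:inject}
L'_T\cap L_S=L_T\qquad\text{for }T\supseteq S.
\end{equation}

\smallskip
\emph{Step 3: $L'$ is closed.} Let $T\neq\emptyset$. Let $g\in A(W_T)$ be homogeneous of degree at least $|T|$, with $g\in L'_{T-j}$ for all $j\in T$. If $T$ does not strictly contain $S$, then $L'_{T-j}=L_{T-j}$ for all $j\in T$, and so $g\in L_T$.

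Assume that $T\supsetneq S$, and put $R=T\setminus S$. Then $g\in L'_S$, so $g-uf\in L_S$ for some $u$. After applying $\pi_{W_T}$ and taking a homogeneous component, we may assume that $u\in A(W_T)$ is homogeneous of degree $\deg g-d\ge|R|$.

Let bars now denote images in $A(V/W_S)$. By \eqref{eq:ann}, the element $\ol u$ is determined by $g$. For $j\in R$ we have $g\in L_{T-j}+J_{R-j}f$, and hence $\ol u\in\ol J_{R-j}$. It follows that
\[
\ol u\in\ol I_{Q}^{\,|Q|}
\]
for every nonempty proper subset $Q$ of $R$. The same holds for $Q=R$, because $\ol u$ lies in $A(\ol W_R)$ and has degree at least $|R|$. Theorem \ref{main:product}, applied to the arrangement $(\ol W_j)_{j\in R}$, gives $\ol u\in\ol J_R$.

Thus $u=u_1+u_2$ with $u_1\in J_R$ and $u_2\in I_S$. Applying $\pi_{W_T}$ and taking homogeneous components again, we may assume that $g'=g-u_1f$ is a homogeneous element of $A(W_T)$ of the same degree as $g$. It lies in $L_S$ by \eqref{eq:ann}. Since $u_1f\in L'_T$, it also lies in $L'_{T-j}$ for every $j\in T$.

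For $j\in R$, equation \eqref{eq:inject} gives $g'\in L_{T-j}$. For $j\in S$, we have $L'_{T-j}=L_{T-j}$. As $L$ is closed, $g'\in L_T$. Therefore $g\in L'_T$.
\end{proof}

\subsection{The Regularity Bound}

\begin{theorem}[Theorem \ref{main:formula}]\label{thm:system}
Let $M$ be a system with $M_\emptyset=A$, and let $I=M_{[t]}$. Then $J\subseteq I$, and $I/J$ has a finite filtration with quotients
\[
\big(J_{[t]\setminus S}\cdot A(V/W_S)\big)(-d),\qquad S\neq\emptyset,\quad d\le|S|-1 .
\]
We have $\reg(I/J)\le t-1$ and $\reg I\le t$. In particular, this applies to $I=\varphi(I_1,\ldots,I_t)$ for every formula $\varphi$ of length $t$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:step} repeatedly, starting from the zero system. Since $A$ is noetherian, we reach $M$ after finitely many steps. The first step produces the system $(J_T)$. After that $L_\emptyset=A$, so $S\ne\emptyset$ at every later step. Evaluating at $T=[t]$ gives the filtration.

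By Theorem \ref{main:product} and Lemma \ref{lem:reg}(2), each quotient has regularity at most $t-|S|+d\le t-1$. Lemma \ref{lem:reg}(1) gives $\reg(I/J)\le t-1$. Together with $\reg J\le t$, it gives $\reg I\le t$. The last sentence follows from Lemma \ref{lem:formula}.
\end{proof}

\begin{corollary}\label{cor:generators}
The ideal $I_1\cap\cdots\cap I_t$ is generated by the products $w_1\cdots w_t$ with $w_i\in W_i$, together with elements of degree at most $t-1$.
\end{corollary}

\section{Applications}\label{sec:applications}

\subsection{Cohomology of Elementary Abelian Groups}

Let $p$ be an odd prime, let $G$ be an elementary abelian $p$-group, and let $G^*=H^1(G;\FF_p)$. Recall that
\[
H^*(G;\FF_p)=\Sym(\beta G^*)\otimes\Lambda(G^*),
\]
where $\beta$ is the Bockstein, and that this description is natural in $G$.

\begin{corollary}
Let $G_1,\ldots,G_t$ be subgroups of $G$. The ideal of classes in $H^*(G;\FF_p)$ that restrict to zero on every $G_i$ is generated in cohomological degrees at most $2t$. Modulo the product of the $t$ restriction kernels, it is generated in degrees at most $2t-2$.
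\end{corollary}

\begin{proof}
The kernel of restriction to $G_i$ is the linear ideal generated by $\beta G_i^\perp\oplus G_i^\perp$. A monomial with $n$ factors has cohomological degree at most $2n$. Now apply Corollary \ref{cor:generators}.
\end{proof}

\subsection{Spans of Sub-Grassmannians}

Let $L_1,\ldots,L_t$ be subspaces of a finite-dimensional vector space $L$ over any field. In the Pl\"ucker embedding, the Grassmannians of $d$-planes in the $L_i$ together span $\sum_i\Lambda^dL_i$.

\begin{corollary}
Let $d\ge t$ and $\omega\in\Lambda^{d+1}L$. Then $\omega\in\sum_i\Lambda^{d+1}L_i$ if and only if every contraction of $\omega$ by a linear functional lies in $\sum_i\Lambda^dL_i$.
\end{corollary}

\begin{proof}
Take $V=L^*$ and $W_i=L_i^\perp$, and let $N=I_1\cap\cdots\cap I_t\subseteq\Lambda(V)$. The graded piece $N_n$ is the annihilator of $\sum_i\Lambda^nL_i$. The two conditions say that $\omega$ is annihilated by $N_{d+1}$ and by $V\wedge N_d$, respectively. These spaces are equal by Corollary \ref{cor:generators}.
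\end{proof}

The coordinate hyperplanes of $\kk^t$, which are dual to Example \ref{ex:sharp}, show that the criterion fails for $d=t-1$.

\subsection{Torsion over the Integers}

Let $L_1,\ldots,L_t$ be subgroups of $\ZZ^n$. Let $Q$ be the quotient of $\Lambda(\ZZ^n)$ by the ideal generated by $L_1\wedge\cdots\wedge L_t$. Write $\cW_0$ for the arrangement that the $L_i$ span in $\QQ^n$, and $\cW_p$ for the arrangement of their images in $\FF_p^n$.

\begin{corollary}
The abelian group $Q$ has $p$-torsion if and only if $D(\cW_p)\ne D(\cW_0)$. In that case it already has $p$-torsion in degree $t$.
\end{corollary}

\begin{proof}
A graded piece $Q_m$ has no $p$-torsion exactly when $Q_m\otimes\FF_p$ and $Q_m\otimes\QQ$ have the same dimension. These are the degree $m$ parts of the quotients by the product ideals of $\cW_p$ and $\cW_0$. If $D(\cW_p)=D(\cW_0)$, then Theorem \ref{main:betti} shows that the dimensions agree for every $m$.

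Ranks can only drop modulo $p$, so we always have $D(\cW_p)\subseteq D(\cW_0)$. If the inclusion is strict, then the two sets have different sizes, and the dimensions differ for $m=t$.
\end{proof}

\end{document}
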